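\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\Xh}{\hat X}
\newcommand{\xh}{\hat x}
\newcommand{\Zh}{\hat Z}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\E}{\mathsf E}
\DeclareMathOperator*{\argmin}{arg\,min}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Short Proof of the Cascade, Triangular and Two Way Source Coding Theorems with Degraded Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chia, Permuter and Weissman determined the rate-distortion regions of the cascade and triangular networks, with and without a return link, when the first two nodes share their side information and the last node sees a degraded copy of it. We give one short, self-contained proof of all four results, including the cardinality bounds. The code draws its descriptions with exactly the target distribution and then bins them, so no typical sets, covering lemma or Markov lemma are needed. In the converse, a single factorization of the joint distribution supplies the Markov chains that were previously verified one at a time.
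\end{abstract}

\section{Introduction}

Lossy compression over two consecutive links goes back to Yamamoto~\cite{Yamamoto}. Versions with side information were studied by Vasudevan, Tian and Diggavi~\cite{Vasudevan} and by Cuff, Su and El Gamal~\cite{Cuff}. Permuter and Weissman~\cite{PW} solved the case in which the first two nodes have the same side information. They also solved its triangular version, which has a direct link from the first node to the last.

Our subject is the result of Chia, Permuter and Weissman~\cite{CPW}, who gave the last node degraded side information and a link back to the first node. Their most general theorem, for the two way triangular network, contains their other three characterizations as well as the one-round case of Kaspi's two way theorem~\cite{Kaspi}. Its direct part combines three typicality arguments, which have twelve error events between them and invoke the strong Markov lemma~\cite{Tung}. Its converse establishes four Markov chains separately, two of them through a lemma of Kaspi. Later work has extended the cascade model~\cite{Ahmadi} and has produced achievability theorems for general acyclic networks~\cite{LeeChung,LiuLi}. Those theorems offer another route to the direct part, but they rest on machinery for simultaneous decoding and do not address the converse.

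The proof in this paper assumes only basic properties of entropy, the weak law of large numbers and elementary facts about polytopes. The auxiliary variables and the decode-and-re-bin strategy are those of~\cite{CPW}. The simplification comes from two tools, both borrowed.
\begin{itemize}
\item For achievability, each description is the winner of a race among exponential clocks, as in Li and El Gamal~\cite{LiElGamal}. The sources and descriptions are then exactly i.i.d., and the error analysis is one inequality applied five times. That inequality, Lemma~\ref{lem:race}, combines random binning~\cite{Cover} with the generalized Poisson matching lemma of Li and Anantharam~\cite{LiAnantharam}, whose paper includes a short proof of Wyner--Ziv achievability. See~\cite[Lemma 1]{LiuLi} for its finite form. We prove the inequality directly.

\item For the converse, we keep track of the source letters that the auxiliary variables leave out and regard them as private randomness of the two end nodes. This is the embedding used for direct sum theorems in communication complexity, in the form given by Braverman and Rao~\cite{BR}, who build on~\cite{BJKS,BBCR}. It yields one factorization, from which the Markov chains, the rate bounds and the decoders all follow. Permuter, Steinberg and Weissman~\cite{PSW} earlier read Markov chains off factorizations by a graphical method.
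\end{itemize}

Section~\ref{sec:def} describes the networks. Section~\ref{sec:main} states the theorem, outlines the code and proves the converse, and Section~\ref{sec:conc} concludes. The full achievability proof is in Appendix~\ref{app:ach} and the cardinality bounds are in Appendix~\ref{app:card}. The Gaussian evaluations and the helper extension of~\cite{CPW} are not treated.

\section{Problem Definition}\label{sec:def}

Let $(X_i,Y_i,Z_i)$, $i\ge1$, be i.i.d.\ with pmf $p(x)p(y|x)p(z|y)$, so that $X-Y-Z$ is a Markov chain. We abbreviate
\[
S=(X,Y),\qquad \Sc=\mathcal X\times\mathcal Y .
\]
Node 0 observes $S^n$, Node 1 observes $Y^n$ and Node 2 observes $Z^n$. Source and reconstruction alphabets are finite, the distortion measures $d_1,d_2,d_3$ take values in $[0,\infty)$, and logarithms are binary.

\subsection{Two Way Triangular Source Coding}

A code of length $n$ operates in four steps.
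\begin{enumerate}
\item From $S^n$, Node 0 computes a message $M_1$ for Node 1 and a message $M_3$ for Node 2.
\item From $(Y^n,M_1)$, Node 1 computes $\Xh_1^n$ and a message $M_2$ for Node 2.
\item From $(Z^n,M_2,M_3)$, Node 2 computes $\Xh_2^n$ and a message $M_4$ for Node 0.
\item From $(S^n,M_4)$, Node 0 computes $\Zh^n$.
\end{enumerate}
Fix $(D_1,D_2,D_3)$. We call $(R_1,R_2,R_3,R_4)$ \emph{achievable} if for every $\e>0$ and all large $n$ there is a code in which each $M_k$ takes at most $2^{n(R_k+\e)}$ values and
\begin{equation}\label{eq:op}
\frac1n\sum_{i=1}^n\E d_j(X_i,\Xh_{j,i})\le D_j+\e\quad(j=1,2),\qquad
\frac1n\sum_{i=1}^n\E d_3(Z_i,\Zh_i)\le D_3+\e .
\end{equation}
The closure of the set of achievable tuples is denoted by $\mathcal R(D_1,D_2,D_3)$.

\subsection{Cascade and One Way Source Coding}

The cascade networks have no message $M_3$. This is equivalent to setting $R_3=0$, because a message of rate $\e$ can be routed through Node 1 at an extra rate $\e$ on each hop. The one way networks have no message $M_4$ and no reconstruction $\Zh^n$.

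\section{Main Results}\label{sec:main}

\begin{theorem}[Chia, Permuter and Weissman {\cite[Theorems 1--4]{CPW}}]\label{thm}
The region $\mathcal R(D_1,D_2,D_3)$ consists of the tuples for which
\begin{equation}\label{eq:rates}
\begin{aligned}
R_1&\ge I(X;\Xh_1,U|Y), &\qquad R_2&\ge I(S;U|Z),\\
R_3&\ge I(S;V|Z,U), & R_4&\ge I(Z;W|S,U,V)
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:dist}
\E d_1(X,\Xh_1)\le D_1,\qquad
\E d_2(X,g_2(U,V,Z))\le D_2,\qquad
\E d_3(Z,g_3(U,V,W,S))\le D_3
\end{equation}
hold for some functions $g_2,g_3$ and some pmf on finite alphabets of the form
\begin{equation}\label{eq:pmf}
p(s,z)\,p(u|s)\,p(\xh_1|s,u)\,p(v|s,u)\,p(w|z,u,v).
\end{equation}
The regions of the other three networks are obtained by making the omissions listed below. In each case the listed alphabet sizes suffice.
\begin{center}
\begin{tabular}{l|l|ccc}
Network & Omit & $|\mathcal U|$ & $|\mathcal V|$ & $|\mathcal W|$\\ \hline
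Cascade & $V,W,R_3,R_4,D_3$ & $|\Sc|+3$ & -- & --\\
Triangular & $W,R_4,D_3$ & $|\Sc|+4$ & $|\Sc|+1$ & --\\
Two way cascade & $V,R_3$ & $|\Sc|+5$ & -- & $|\Zc|+1$\\
Two way triangular & nothing & $|\Sc|+6$ & $|\Sc|+3$ & $|\Zc|+1$
\end{tabular}
\end{center}
\end{theorem}

In the two way theorems of~\cite{CPW}, $U$ and $W$ are called $U_1$ and $U_2$. The bounds given there for $V$ and $W$ have extra factors $|\mathcal U|$ and $|\mathcal U||\mathcal V|$, which we remove by reusing labels. We write the proof for the two way triangular network. For the others, take the missing messages and the corresponding auxiliary variables to be constant.

\medskip
\noindent\textit{Sketch of Achievability}

Suppose that a node knowing $F^n$ draws $C^n$ from $\prod_i p(c_i|F_i)$ by an exponential race. We show that a random bin index of $C^n$, at any rate above $I(F;C|G)$, then suffices to convey it to a node knowing $G^n$, provided $G-F-C$. The draw does not depend on who is to receive it. Node 0 draws $U^n,\Xh_1^n,V^n$ and Node 2 draws $W^n$. There are five deliveries, since Node 1 decodes $U^n$ and bins it afresh for Node 2, and their rates add up to~\eqref{eq:rates}. Appendix~\ref{app:ach} has the complete argument.

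\medskip
\begin{IEEEproof}[Proof of Converse]
Take a code with rates at most $R_k+\e$ that satisfies~\eqref{eq:op}. Let $J$ be uniform on $\{1,\dots,n\}$ and independent of the sources. Write $S=(X,Y)$, $Z$, $\Xh_1$, $\Xh_2$, $\Zh$ for the $J$th letters of the respective sequences, and set
\begin{gather*}
T=(J,S^{J-1},Z_{J+1}^n),\qquad A=S_{J+1}^n,\qquad B=Z^{J-1},\\
U=(T,M_2),\qquad V=M_3,\qquad W=M_4 .
\end{gather*}

\noindent\textit{The factorization.}
Given $J$, the source letters before, at and after position $J$ are independent. Hence
\begin{equation}\label{eq:indep}
p(s,z,t,a,b)=p(s,z)\,p(t)\,p(a|t)\,p(b|t).
\end{equation}
The tuple $(T,A,S)$ contains $J$ and $S^n$, so it determines $(U,V,\Xh_1)$. The tuple $(U,V,B,Z)$ contains $J$, $Z^n$, $M_2$ and $M_3$, so it determines $(W,\Xh_2)$. Since $T$ is part of $U$, it follows that
\begin{equation}\label{eq:star}
p(s,z,a,u,v,\xh_1,b,w)=p(s,z)\cdot p(a,u,v,\xh_1|s)\cdot p(b|u)\,p(w|b,z,u,v).
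\end{equation}
Summing~\eqref{eq:star} over $(w,a,\xh_1)$, over $(b,\xh_1)$ and over $(a,b)$ gives, respectively,
\begin{gather}
B-U-(S,Z,V),\label{eq:B}\\
A-(S,U,V)-(Z,W),\label{eq:A}\\
p(s,z,u,v,\xh_1,w)=p(s,z)\,p(u,v,\xh_1|s)\,p(w|z,u,v).\label{eq:marg}
\end{gather}

\noindent\textit{Rate constraints.}
Let $K$ be any function of the source sequences. The chain rule, run forwards on $S^n$ and backwards on $Z^n$, gives
\begin{align}
R_k+\e&\ge\tfrac1n I(S^n;M_k|Z^n,K)=\tfrac1n\sum_{i} I(S_i;M_k|S^{i-1},Z^n,K)=I(S;M_k|Z,T,B,K),\label{eq:fwd}\\
R_k+\e&\ge\tfrac1n I(Z^n;M_k|S^n,K)=\tfrac1n\sum_{i} I(Z_i;M_k|Z_{i+1}^n,S^n,K)=I(Z;M_k|S,T,A,K).\label{eq:bwd}
\end{align}
For $k=1,2,3$, use~\eqref{eq:fwd} with $K=Y^n$, $K$ constant and $K=M_2$, respectively. For $k=4$, use~\eqref{eq:bwd} with $K=(M_2,M_3)$. This yields
\begin{align*}
R_1+\e&\ge I(X;M_1|Z,T,B,Y^n)\stackrel{(a)}{\ge}H(X|Y,Z)-H(X|Y,U,\Xh_1)\stackrel{(b)}{=}I(X;\Xh_1,U|Y),\\
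R_2+\e&\ge I(S;M_2|Z,T,B)\stackrel{(c)}{=}I(S;U,B|Z)\ge I(S;U|Z),\\
R_3+\e&\ge I(S;V|Z,U,B)\stackrel{(d)}{=}I(S;V|Z,U),\\
R_4+\e&\ge I(Z;W|S,U,V,A)\stackrel{(e)}{=}I(Z;W|S,U,V).
\end{align*}
In $(a)$, the source is memoryless, so $H(X|Z,T,B,Y^n)=H(X|Y,Z)$, and $(T,Y^n,M_1)$ determines $(Y,U,\Xh_1)$. Step $(b)$ is the hypothesis $X-Y-Z$. Steps $(c)$, $(d)$ and $(e)$ are~\eqref{eq:indep}, \eqref{eq:B} and~\eqref{eq:A}.

\medskip
\noindent\textit{Distortion constraints.}
The three averages in~\eqref{eq:op} are the expected distortions of $\Xh_1$, $\Xh_2$ and $\Zh$. Now $\Xh_2$ is a function of $(U,V,Z)$ and $B$, and by~\eqref{eq:B}, $B$ is independent of $X$ given $(U,V,Z)$. For each $(u,v,z)$, freeze $B$ at a possible value that minimizes the conditional expected distortion. A minimum is at most an average, so this defines a function $g_2(U,V,Z)$ that does at least as well as $\Xh_2$. Likewise, $\Zh$ is a function of $(U,V,W,S)$ and $A$, and by~\eqref{eq:A}, $A$ is independent of $Z$ given $(U,V,W,S)$. Freezing $A$ defines $g_3$.

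\medskip
\noindent\textit{Passing to the limit.}
Following~\cite{PW}, replace $p(u,v,\xh_1|s)$ in~\eqref{eq:marg} by $p(u|s)p(\xh_1|s,u)p(v|s,u)$. The pmf now has the form~\eqref{eq:pmf}. The laws of $(S,Z,U,\Xh_1)$ and $(S,Z,U,V,W)$ are unchanged, and each of the seven quantities in \eqref{eq:rates}--\eqref{eq:dist} depends on only one of these two laws. Thus \eqref{eq:rates}--\eqref{eq:dist} hold with slack $\e$.

By Appendix~\ref{app:card}, we may take the alphabet sizes in the table. The conditional pmfs in~\eqref{eq:pmf} and the functions $g_2,g_3$ then range over a compact set, on which the seven quantities are continuous. The set of $(R_1,\dots,R_4,D_1,D_2,D_3)$ described by the theorem is therefore closed. So we may let $\e\to0$, and then pass to the closure of the achievable set.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

The four characterizations of~\cite{CPW} follow from one sampling inequality, one factorization and a count of linear equations. Degradedness enters only at step $(b)$ of the converse. For an arbitrary $p(x,y,z)$, the same proof shows that the region of Theorem~\ref{thm} is achievable, and that every achievable tuple lies in it once $I(X;Z|Y)$ is added to $R_1$. The argument does not determine the exact region for such sources.

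\appendices

\section{Achievability Proof}\label{app:ach}

\subsection{Drawing and Delivering One Description}

Division by zero gives $+\infty$, and ties are broken in a fixed order.

\begin{lemma}\label{lem:race}
Let $P$ and $Q$ be pmfs on a finite set. Give each element $\omega$ a clock $\tau_\omega$, exponential with mean one, and a bin index $h(\omega)$, uniform on $\{1,\dots,L\}$, all independent. Put
\[
C=\argmin_\omega\frac{\tau_\omega}{P(\omega)},\qquad
\hat C=\argmin_{\omega:\,h(\omega)=h(C)}\frac{\tau_\omega}{Q(\omega)} .
\]
Then $C\sim P$, and whenever $P(c),Q(c)>0$,
\[
\Pr\{\hat C\ne c\mid C=c\}\le\frac{P(c)}{L\,Q(c)} .
\]
\end{lemma}

\begin{IEEEproof}
Let $P(c)>0$. Given $\tau_c=r$, the event $C=c$ says, up to a null set, that $\tau_\omega>rP(\omega)/P(c)$ for all $\omega\ne c$. So
\[
\Pr\{C=c,\ \tau_c\in dr\}=e^{-r}\prod_{\omega\ne c}e^{-rP(\omega)/P(c)}\,dr=e^{-r/P(c)}\,dr .
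\]
Thus $\Pr\{C=c\}=P(c)$ and $\E[\tau_c\mid C=c]=P(c)$.

Condition on $C=c$ and $\tau_c=r$. An error requires some $\omega\ne c$ with $h(\omega)=h(c)$ and $\tau_\omega\le rQ(\omega)/Q(c)$. The conditioning leaves the bins alone and only bounds $\tau_\omega$ from below, which cannot make a small value more likely. A given $\omega$ therefore qualifies with probability at most
\[
\frac1L\bigl(1-e^{-rQ(\omega)/Q(c)}\bigr)\le\frac{rQ(\omega)}{L\,Q(c)} .
\]
Sum over $\omega$ and average over $r$.
\end{IEEEproof}

Now let $G-F-C$ be a Markov chain on finite alphabets. Let $(F^n,G^n)$ be i.i.d.\ copies of $(F,G)$, independent of the clocks and bins, which are placed on $\mathcal C^n$. Apply the lemma conditionally on $(F^n,G^n)$, with
\[
P(c^n)=\prod_i p(c_i|F_i),\qquad Q(c^n)=\prod_i p(c_i|G_i),\qquad L=\bigl\lfloor2^{n(I(F;C|G)+\e/2)}\bigr\rfloor .
\]
We say that $C^n$ is \emph{drawn from} $F^n$, and that $\hat C^n$ is \emph{decoded from} $G^n$ and the bin index $h(C^n)$. The triple $(F^n,G^n,C^n)$ is exactly i.i.d.\ with pmf $p(f,g)p(c|f)$, and
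\begin{equation}\label{eq:err}
\Pr\{\hat C^n\ne C^n\}\le\E\min\Bigl\{1,\ \frac1L\prod_{i=1}^n\frac{p(C_i|F_i)}{p(C_i|G_i)}\Bigr\}\longrightarrow0 .
\end{equation}
Indeed, by the law of large numbers, $1/n$ times the logarithm of the product tends in probability to $H(C|G)-H(C|F)=I(F;C|G)$, while $\frac1n\log L\to I(F;C|G)+\e/2$.

\subsection{Codebook Generation}

Fix $\e>0$, and fix a pmf~\eqref{eq:pmf} and functions $g_2,g_3$ satisfying \eqref{eq:rates}--\eqref{eq:dist}. Conditional pmfs given events of probability zero are chosen arbitrarily. The codebook consists of four families of clocks, one for each of $U^n,\Xh_1^n,V^n,W^n$, and five binnings, one for each row below. All are independent of each other and of the sources. In every row, $G-F-C$ holds by~\eqref{eq:pmf}, and $L$ is chosen as above.
\begin{center}
\begin{tabular}{c|c|c|c|c|l}
Row & $C$ & $F$ & $G$ & Bin index sent in & $I(F;C|G)$\\ \hline
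1 & $U$ & $S$ & $Y$ & $M_1$ & $I(X;U|Y)$\\
2 & $\Xh_1$ & $(S,U)$ & $(Y,U)$ & $M_1$ & $I(X;\Xh_1|Y,U)$\\
3 & $U$ & $S$ & $Z$ & $M_2$ & $I(S;U|Z)$\\
4 & $V$ & $(S,U)$ & $(Z,U)$ & $M_3$ & $I(S;V|Z,U)$\\
5 & $W$ & $(Z,U,V)$ & $(S,U,V)$ & $M_4$ & $I(Z;W|S,U,V)$
\end{tabular}
\end{center}
Rows 1 and 3 concern the same draw $U^n$. The rates in rows 1 and 2 sum to $I(X;\Xh_1,U|Y)$, so each $M_k$ takes at most $2^{n(R_k+\e)}$ values.

\subsection{Encoding and Decoding}

Node 0 draws $U^n,\Xh_1^n,V^n$ and sends the bin indices of rows 1, 2 and 4. Node 1 decodes $U^n$ and then $\Xh_1^n$, outputs the latter, and sends the row 3 index of $U^n$. Node 2 decodes $U^n$ and then $V^n$, and outputs $g_2$ letter by letter. It then draws $W^n$ and sends the row 5 index. Node 0 decodes $W^n$ and outputs $g_3$ letter by letter. A node that needs a description it did not draw uses its decoded copy.

\subsection{Analysis of Expected Distortion}

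Consider a reference run, with the same sources and codebook, in which every step is given the true earlier descriptions in place of decoded copies. In each row, $(F^n,G^n)$ depends only on the sources and on the clocks of descriptions drawn before $C^n$. Lemma~\ref{lem:race}, applied to the four draws in turn, shows that $(S^n,Z^n,U^n,\Xh_1^n,V^n,W^n)$ is i.i.d.\ with pmf~\eqref{eq:pmf}, and~\eqref{eq:err} applies to each row.

By~\eqref{eq:err} and the law of large numbers, the following holds with probability $1-\eta_n\to1$: all five decodings in the reference run are correct, and its three empirical distortions are at most $D_j+\e/2$. On this event the actual run agrees with the reference run, row by row. Fix a codebook for which the event has conditional probability at least $1-\eta_n$. The resulting deterministic code has expected distortions at most $D_j+\e/2+\eta_n\max d_j$, which gives~\eqref{eq:op} for large $n$. \hfill$\blacksquare$

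\section{Cardinality Bounds}\label{app:card}

We use the standard Carath\'eodory argument (compare~\cite[Appendix C]{EGK}) in its linear programming form.

\begin{lemma}\label{lem:card}
Let $p(c|f)$ be a conditional pmf on finite sets, and let $\ell_1,\dots,\ell_m$ be affine functions on $\mathbb R^{\mathcal C}$. Discard each $c$ for which $p(c|f)=0$ for all $f$. There is a vector $\lambda\ge0$ with at most $|\mathcal F|+m-1$ nonzero entries such that $\lambda(c)p(c|f)$ is a conditional pmf and $\ell_j(\lambda)\le\ell_j(\mathbf 1)$ for every $j$, where $\mathbf 1$ is the all-ones vector.
\end{lemma}

\begin{IEEEproof}
The vectors $\lambda\ge0$ with $\sum_c\lambda(c)p(c|f)=1$ for all $f$, and $\ell_j(\lambda)=\ell_j(\mathbf 1)$ for $j<m$, form a bounded polytope containing $\mathbf 1$. Take a vertex that minimizes $\ell_m$. It has at most as many nonzero entries as there are equations. Otherwise the homogeneous equations would have a nonzero solution supported on those entries, and a small multiple of it could be both added and subtracted without leaving the polytope.
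\end{IEEEproof}

Under~\eqref{eq:pmf}, the four rate expressions are
\begin{gather*}
H(X|Y)-H(X|Y,U,\Xh_1),\qquad H(S|Z)-H(S|Z,U),\\
H(S|Z,U)-H(S|Z,U,V),\qquad H(Z|S)-H(Z|S,U,V,W).
\end{gather*}
We apply Lemma~\ref{lem:card} to three factors of~\eqref{eq:pmf} in succession, keeping $g_2$, $g_3$ and the other factors fixed. Each replacement reweights the values of one auxiliary variable, and leaves unchanged the conditional law of everything else given that variable and the earlier auxiliary variables. Expectations, and entropies conditioned on those variables, are therefore affine in $\lambda$.
\begin{enumerate}
\item Replace $p(u|s)$ by $\lambda(u)p(u|s)$. This preserves $p(s,z)$, so all four rates and three distortions are affine in $\lambda$. With $m=7$, at most $|\Sc|+6$ values of $U$ remain.

\item For each $u$, replace $p(v|s,u)$ by $\lambda(v)p(v|s,u)$. This preserves the law of $(S,Z,U,\Xh_1)$. Only the expressions for $R_3,R_4,D_2,D_3$ can change, and they are affine in $\lambda$. With $m=4$, at most $|\Sc|+3$ values of $V$ remain for this $u$.

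\item For each $(u,v)$, replace $p(w|z,u,v)$ by $\lambda(w)p(w|z,u,v)$. This preserves the law of $(S,Z,U,\Xh_1,V)$. Only the expressions for $R_4,D_3$ can change, and they are affine in $\lambda$. With $m=2$, at most $|\Zc|+1$ values of $W$ remain for this $(u,v)$.
\end{enumerate}
No rate or distortion has increased, and the form~\eqref{eq:pmf} is retained. In \eqref{eq:rates}--\eqref{eq:pmf}, $V$ always appears together with $U$, and $W$ together with $(U,V)$. We may therefore number the remaining values of $V$ separately for each $u$, and those of $W$ separately for each $(u,v)$. This gives the last row of the table in Theorem~\ref{thm}. For the other rows, omit the missing variables and lower each $m$ by the number of its constraints that are absent. \hfill$\blacksquare$

\end{document}
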